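\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\ii{\mathrm i}
\def\R{\mathbb R}
\def\D{\mathrm D}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{expl}{Example}[section]
\newtheorem{rem}{Remark}[section]
\begin{document}

\title[Dispersive estimates for variable speed]
{Necessary and sufficient conditions for dispersive estimates for wave equations with variable propagation speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when solutions to $u_{tt}=a^2(t)\Delta u$ satisfy the $L^p$--$L^q$ decay estimates of free waves. In dimension $n\ge4$, a measurable speed bounded above and below admits the scale-invariant estimates if and only if it is a symbol of order zero with $(n-1)/2$ derivatives. Under mild conditions on the variation of the speed we obtain a necessary and sufficient criterion in every dimension $n\ge2$. For very fast oscillations with stabilisation we find the sharp decay exponent. It can be smaller than the free one even though generalised energy conservation holds.
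\end{abstract}
\maketitle

\section{Model problem}
This paper is about the decay of solutions to the Cauchy problem
\begin{equation}\label{eq:CP}
u_{tt}-a^2(t)\Delta u=0,\qquad u(0,\cdot)=u_1,\quad u_t(0,\cdot)=u_2
\end{equation}
on $\R^n$, $n\ge2$. Free waves conserve their energy and satisfy $L^p$--$L^q$ decay estimates \cite{Str}, \cite{Bre}. The programme of Reissig and Yagdjian \cite{RY} asks how much oscillation of $a(t)$ these two properties tolerate.

For the energy much is known. Hirosawa \cite{Hir} and Hirosawa and Wirth \cite{HW} showed that two-sided estimates survive {\em very fast oscillations} if the coefficient stabilises; see also \cite{Tar}, \cite{GG1} and the survey \cite{GG2}. The decay estimates known to us rest either on symbol conditions such as $|a^{(k)}(t)|\lesssim(1+t)^{-k}$, up to logarithms (\cite{RY}, \cite{RS}, \cite{RW}, \cite{Wir}), or on moment conditions for $a'(t)$ (\cite{MR}). For space-time norms see \cite{FM}. These results give sufficient conditions, and they do not cover the classes of \cite{Hir} and \cite{HW}. We give conditions which are {\em necessary and sufficient}, and we compute the decay rate under stabilisation.

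Unless stated otherwise the exponents are
\begin{equation}\label{eq:exp}
1\le p<\frac{2(n+1)}{n+3},\quad \frac1p+\frac1q=1,\quad
\nu=n\Big(\frac1p-\frac1q\Big),\quad \gamma=\frac{n-1}2\Big(\frac1p-\frac1q\Big).
\end{equation}
The basic case is $p=1$, where $\nu=n$ and $\gamma=(n-1)/2$.

A {\em bounded speed} is a measurable function with $0<c_1\le a(t)\le c_2$. Let $\partial u=(\nabla u,u_t)$, and let $P_\mu$, $\mu\in2^{\mathbb Z}$, be the Littlewood--Paley projections. Fix $b\ge1$ and put $\mu_b=\min\{\mu,\mu^b\}$. The two properties in question are
\begin{description}
\item[(E)] $\|\partial u(t)\|_2\lesssim\|\partial u(s)\|_2$ for all $s,t\ge0$;
\item[(D$_b$)] for all $0\le s\le t$ and all $\mu$,
\begin{equation}
\|P_\mu\partial u(t)\|_q\lesssim\mu^\nu\big(1+\mu_b(t-s)\big)^{-\gamma}\|\partial u(s)\|_p .
\end{equation}
\end{description}
Here (E) is generalised energy conservation and (D$_1$) is the scale-invariant estimate satisfied by free waves. The choice $b=\nu/\gamma$ asks only for the rate $(t-s)^{-\gamma}$ at low frequencies and corresponds to inhomogeneous norms of the data.

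Our conditions are written in terms of
\begin{equation}\label{eq:theta}
\tau=\int_0^ta(s)\,\d s,\qquad \theta(\tau)=\tfrac12\log a(t),
\end{equation}
with $\theta$ extended to $\R$ as an even function. They are
\begin{description}
\item[(S$_b$)] $|P_\mu\theta(\tau)|\lesssim(1+\mu_b|\tau|)^{-\gamma}$ for all $\mu$ and $\tau$;
\item[(Z)] $\|P_\mu\theta\|_{L^1(\R)}\lesssim\mu^{-1}$ for all $\mu$, or equivalently $\|\theta(\cdot+h)-2\theta+\theta(\cdot-h)\|_{L^1(\R)}\lesssim h$ for all $h>0$;
\item[(V)] the variation of $a$ on $[R,(1+\epsilon)R]$ tends to $0$ as $\epsilon\to0$, uniformly in $R>0$.
\end{description}
Condition (S$_1$) says that $a$ is a symbol of order zero with $\gamma$ derivatives. That is, after a change on a null set and for an integer $k>\gamma$,
\begin{equation}\label{eq:HZ}
\Big|\sum_{j=0}^k(-1)^j\binom kj a(t+jh)\Big|\lesssim\Big(\frac ht\Big)^\gamma,\qquad 0<h\le t.
\end{equation}
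Condition (Z) is a global form of Tarama's condition \cite{Tar}.

The main result is Theorem~\ref{thm:main}. It states that for $\gamma>1$ and an {\em arbitrary} bounded speed
\begin{equation}
\text{(E) and (D$_1$)}\quad\Longleftrightarrow\quad\text{(S$_1$)},
\end{equation}
and that under (Z) and (V) the properties (D$_b$) and (S$_b$) are equivalent for all $n\ge2$ and $b\ge1$. The second part applies to each individual speed in the usual bounded classes, including very fast oscillating ones (Example~\ref{ex:ZV}).

We also treat the increasing speeds $a(t)=\lambda(t)\omega(t)$ of \cite{HW}. Let $m\ge2$, $\lambda,\omega\in C^m$ and $\Lambda(t)=1+\int_0^t\lambda(s)\,\d s$. The assumptions are
\begin{description}
\item[(B1)] $\lambda>0$ is non-decreasing, $|\lambda^{(k)}|\lesssim\lambda(\lambda/\Lambda)^k$ for $k\le m$, and $(1+t)\sqrt{\lambda}\lesssim\Lambda^{1-\kappa}$ for some $\kappa\ge0$;
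\item[(B2)] $0<c_1\le\omega(t)\le c_2$;
\item[(B3)] $\int_0^t\lambda(s)|\omega(s)-1|\,\d s\lesssim\Lambda^\alpha(t)$ with $0<\alpha<1$;
\item[(B4)] $|a^{(k)}|\lesssim\lambda(\lambda\Lambda^{-\beta})^k$ for $k\le m$;
\item[(B5)] $\alpha+(1-\alpha)/m\le\beta\le1$.
\end{description}
Conditions (B2)--(B5) correspond to (A2)--(A5) of \cite{HW} for $\Theta=\Lambda^\alpha$ and $\Xi=\Lambda^\beta/\lambda$. The last part of (B1) with $\kappa=0$ is the extra hypothesis in their (A1$_+$). Theorem~\ref{thm:fast} gives the $L^p$--$L^q$ rate $\sqrt\lambda\,(\Lambda^{-\gamma}+\Lambda^{-d})$, up to a logarithm in one borderline case, where
\begin{equation}\label{eq:d}
d=\min\Big\{m\beta,\ \frac{(\nu+\kappa+1)(\alpha+m\beta)}{m+1}-\alpha\Big\}.
\end{equation}
Theorem~\ref{thm:sharp} shows that $d$ is optimal for polynomial shape functions, including $\lambda=1$.

All these results come from one mechanism. A change of the speed at time $\tau$ reflects part of an outgoing wave, and this {\em echo} refocuses at time $2\tau$. The effect is known as an instantaneous time mirror \cite{BLEFF}, \cite{BFP}. It can be negligible for the energy and still dominate the $L^q$ norm. We show that at frequency $\mu$ the size of the echo is governed by $P_\mu\theta$, from above and from below. For $\gamma\le1$ condition (S$_1$) alone need not imply (E) (Example~\ref{ex:osc}), and we do not characterise arbitrary measurable speeds in that range.

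{\sl Notational remark:} We write $f\lesssim g$ for $f\le Cg$, and $f\approx g$ if also $g\lesssim f$. We fix a smooth $\varphi$ with $\varphi=1$ on $[0,1]$ and $\varphi=0$ on $[2,\infty)$, and put $\psi=\varphi-\varphi(2\,\cdot)$. Then $P_\mu=\psi(|\D|/\mu)$ acts in $x$ or in $\tau$, as appropriate. Further $\langle y\rangle=(1+|y|^2)^{1/2}$, and $\|\cdot\|_{p\to q}$ is the operator norm from $L^p(\R^n)$ to $L^q(\R^n)$.

\section{Representation of solutions}
Let $\rho=|\xi|$. After a partial Fourier transform and the substitution \eqref{eq:theta}, the vector $Y=(\rho\hat u,\hat u_t)^T$ satisfies
\begin{equation}\label{eq:sys}
\partial_\tau Y=\rho\begin{pmatrix}0&\e^{-2\theta}\\-\e^{2\theta}&0\end{pmatrix}Y.
\end{equation}
The fundamental solution $\mathcal E(\tau,\sigma,\rho)$ is entire in $\rho$ and has determinant $1$. For bounded speeds, (E) means that $\mathcal E$ is uniformly bounded for real $\rho$. Since Riesz transforms are bounded on dyadic shells, (D$_b$) means that
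\begin{equation}\label{eq:Dmult}
\|P_\mu\mathcal E(\tau,\sigma,|\D|)\|_{p\to q}\lesssim\mu^\nu\big(1+\mu_b(\tau-\sigma)\big)^{-\gamma},\qquad0\le\sigma\le\tau .
\end{equation}
The form of \eqref{eq:sys} is preserved by the rescaling $(\tau,\rho)\mapsto(\mu\tau,\rho/\mu)$. We say that we work {\em at frequency $\mu$} when we use the rescaled variables. It therefore suffices to study $\rho\in\mathcal I=[1/8,8]$. A {\em test function} is a smooth function $\chi$ supported in $\mathcal I$.

\subsection{Splitting and diagonalisation}
As in \cite{CDS} and \cite{Tar} we split the coefficient. Suppose that $\theta=\theta_0+\theta_1$ on $[\sigma,\tau]$ with $\theta_0\in C^m$, $m\ge2$, and put
\begin{equation}
\delta=\max_{1\le k\le m}|\theta_0^{(k)}|^{1/k},\qquad
\mathfrak r=|\theta_1|+|\theta_0'|^2+\sum_{k=2}^m|\theta_0^{(k)}|,\qquad
\mathcal R=\int_\sigma^\tau\mathfrak r(\zeta)\,\d\zeta .
\end{equation}
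The splitting is {\em admissible} if $|\theta_1|$, $\delta$ and $\mathcal R$ are bounded by a constant $C_0$. Let
\[
M=\begin{pmatrix}\e^{\theta_0}&-\ii\e^{-\theta_0}\\\e^{\theta_0}&\ii\e^{-\theta_0}\end{pmatrix},\qquad
\mathcal D=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\mathcal J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Then $V=MY$ solves
\begin{equation}
V'=\big(\ii\rho\mathcal D+\theta_0'\mathcal D\mathcal J+\ii\rho S\big)V,\qquad
S=(\cosh2\theta_1-1)\mathcal D+\sinh(2\theta_1)\mathcal J,
\end{equation}
with fundamental solution $\mathcal F(\tau,\sigma,\rho)=M(\tau)\mathcal E(\tau,\sigma,\rho)M^{-1}(\sigma)$. The next lemma is a variant of the $m$-step diagonalisation of \cite{Hir}, \cite{HW}.

\begin{lem}\label{lem:diag}
For an admissible splitting there is a matrix $N(\zeta,\rho)$ with $\det N=1$ such that $(N^{-1}V)'=(\ii\rho\mathcal D+R)N^{-1}V$. In the norm of $C^K(\mathcal I)$, for any $K$, we have $N^{\pm1}=\mathrm I+O(\delta)$ and $R=O(\mathfrak r)$, and the antidiagonal part of $R$ equals
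\begin{equation}\label{eq:anti}
2\ii\rho\,\theta_1\mathcal J+O\big(\delta^m+|\theta_1|(\delta+|\theta_1|)\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal P_k$ be the span of the monomials $\rho^j\prod_i\theta_0^{(k_i)}$ with $j\in\mathbb Z$, $k_i\ge1$ and $\sum k_i\ge k$. We first ignore $S$. Suppose that the coefficient matrix is $\ii\rho\mathcal D+B$, where $B$ has diagonal entries in $\mathcal P_2$ and antidiagonal entries in $\mathcal P_k$, and involves derivatives of order at most $k<m$. This is true initially with $k=1$. Transform by
\[
N^{(k)}=\begin{pmatrix}1&-B_{12}/(2\ii\rho)\\0&1\end{pmatrix}\begin{pmatrix}1&0\\B_{21}/(2\ii\rho)&1\end{pmatrix}.
\]
Modulo $\mathcal P_{2k}$, conjugating $\ii\rho\mathcal D$ by $N^{(k)}$ subtracts the antidiagonal part of $B$. Conjugation changes $B$ by an element of $\mathcal P_{k+1}$, and $(N^{(k)})^{-1}\partial_\zeta N^{(k)}$ has entries in $\mathcal P_{k+1}$. Hence the hypothesis holds with $k+1$ in place of $k$.

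Put $N=N^{(1)}\cdots N^{(m-1)}$ and $R=B+\ii\rho N^{-1}SN$, with $B$ the final remainder. Elements of $\mathcal P_k$ which involve derivatives of order at most $m$ are $O(\delta^k)$, and for $k\ge2$ they are also $O(\mathfrak r)$. As $S=2\theta_1\mathcal J+O(\theta_1^2)$, the lemma follows.
\end{proof}

\subsection{The size of the echo}
For a test function $\chi$ define
\begin{align}
\mathcal K(\tau,\sigma,y)&=\int\chi(\rho)\e^{-\ii\rho y}\mathcal F(\tau,\sigma,\rho)\,\d\rho,\\
\mathcal K_1(\tau,\sigma,y)&=\int\chi(\rho)\e^{-\ii\rho y}\int_\sigma^\tau2\ii\rho\,\theta_1(\zeta)\,\e^{\ii\rho(\tau+\sigma-2\zeta)\mathcal D}\mathcal J\,\d\zeta\,\d\rho .\label{eq:K1}
\end{align}
The second expression is the contribution of a single reflection. Put $L=\tau-\sigma$, call $I'=[\sigma+L/4,\tau]$ the {\em late part} of the interval, and let
\begin{equation}
\mathfrak e=\sup_{I'}\delta^m+\sup_\zeta\int_{I'\cap[\zeta,\zeta+1]}|\theta_1|,\qquad
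\varepsilon=\mathcal R+\sup_{[\sigma,\tau]}(\delta+|\theta_1|).
\end{equation}

\begin{prop}\label{prop:echo}
Let the splitting be admissible and $K\ge2$. Then
\begin{equation}\label{eq:bdd}
\|\mathcal F(\tau,\sigma,\rho)\|\lesssim1\quad(\rho\in\mathcal I),\qquad\int_\sigma^\tau\|\mathcal K(\zeta,\sigma,0)\|\,\d\zeta\lesssim1 .
\end{equation}
If $L\ge1$ and $|y|\le L/4$, then
\begin{align}
\|\mathcal K(\tau,\sigma,y)\|&\lesssim\mathfrak e+L^{-K},\label{eq:echo}\\
\|(\mathcal K-\mathcal K_1)(\tau,\sigma,y)\|&\lesssim\varepsilon\,\mathfrak e+\sup_{I'}\delta^m+L^{-K}.\label{eq:born}
\end{align}
The constants depend only on $C_0$, $m$, $K$ and $\|\chi\|_{C^K}$.
\end{prop}

\begin{proof}
We expand in multiple reflections, in the manner of \cite{Brem}. By Lemma~\ref{lem:diag},
\[
\mathcal F=N(\tau)\sum_{k=0}^\infty\ \int\limits_{\sigma<\zeta_1<\dots<\zeta_k<\tau}\e^{\ii\rho(\tau-\zeta_k)\mathcal D}R(\zeta_k)\cdots R(\zeta_1)\e^{\ii\rho(\zeta_1-\sigma)\mathcal D}\,\d\zeta\ N^{-1}(\sigma).
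\]
This gives the first bound. The $k$-th integrand is a sum over $2^{k+1}$ {\em paths}, that is, choices of signs $\epsilon_0,\dots,\epsilon_k$ in the exponentials. A path carries the factor $\e^{\ii\rho\phi}$, where
\[
\phi=\sum_{j=0}^k\epsilon_j(\zeta_{j+1}-\zeta_j),\qquad\zeta_0=\sigma,\quad\zeta_{k+1}=\tau .
\]
It also carries one entry of each $R(\zeta_j)$, which is antidiagonal exactly when $\epsilon_{j-1}\ne\epsilon_j$. After $K$ integrations by parts in $\rho$, its contribution to $\mathcal K$ is at most
\begin{equation}\label{eq:path}
C^{k+1}\langle\phi-y\rangle^{-K}\prod_{j=1}^k\mathfrak r(\zeta_j).
\end{equation}
At a change of sign we may replace $\mathfrak r(\zeta_j)$ by $(\delta^m+|\theta_1|)(\zeta_j)$. Since $\partial\phi/\partial\tau=\pm1$, integrating \eqref{eq:path} first over the final time gives the second bound in \eqref{eq:bdd}.

Now let $|y|\le L/4$. If a path has no change of sign in $I'$, then $|\phi|\ge L/2$. All such paths together contribute $O(L^{-K})$. If a path changes sign at $\zeta_j\in I'$, then $\partial\phi/\partial\zeta_j=\pm2$, and integration over $\zeta_j$ gives a factor $O(\mathfrak e)$. The other variables give at most $\mathcal R^{k-1}/(k-1)!$, and there are $k$ choices of $j$. Summing over $k$ proves \eqref{eq:echo}.

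The same count shows that the paths with $k\ge2$ and a late change of sign contribute $O(\mathcal R\mathfrak e)$. In the remaining term $k=1$ we replace $N^{\pm1}$ by $\mathrm I$, and $R$ by the main term of \eqref{eq:anti}. The error is $O(\varepsilon\mathfrak e+\sup_{I'}\delta^m)$. The result is \eqref{eq:K1} with $\zeta$ restricted to $I'$, and removing this restriction costs $O(L^{-K})$.
\end{proof}

\subsection{From kernels to operator norms}
The first part of the following lemma uses the argument of Tomas \cite{Tom}. It is the reason for the range of $p$ in \eqref{eq:exp}.

\begin{lem}\label{lem:radial}
\begin{enumerate}
\item Let $F$ be supported in $[1/2,2]$ with $|F|\le1$, and let $L\ge1$. If $|\int F(\rho)\e^{-\ii\rho y}\,\d\rho|\le\epsilon$ for $|y|\le L/4$, then $\|F(|\D|)\|_{p\to q}\lesssim\epsilon+L^{-\gamma}$.
\item For every locally bounded $F$ and every test function $\chi$,
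\[
\Big|\int\chi F\,\d\rho\Big|\lesssim\|\chi\|_{C^{n+1}}\max_{\mu\in\mathcal I}\|P_\mu F(|\D|)\|_{p\to q}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let the test function $\chi$ equal $1$ on $[1/2,2]$. Write $F=\sum_{j\ge0}\chi F_j$, where $\hat F_j$ is $\hat F$ smoothly cut off to $\langle y\rangle\approx2^j$. By stationary phase the kernel of $\chi(|\D|)\e^{\ii y|\D|}$ is $O(\langle y\rangle^{-(n-1)/2}\langle|x|-|y|\rangle^{-2})$. Hence
\[
\|(\chi F_j)(|\D|)\|_{1\to\infty}\lesssim2^{-j(n-1)/2}\|\hat F_j\|_\infty,\qquad
\|(\chi F_j)(|\D|)\|_{2\to2}\lesssim\min\{1,2^j\|\hat F_j\|_\infty\}.
\]
Interpolation gives the bound $2^{-j\gamma}$ for all $j$. It gives $\epsilon\,2^{j(2/q-\gamma)}$ when $\hat F_j$ is supported in $|y|\le L/4$. By \eqref{eq:exp} we have $\gamma>2/q$, so both series converge geometrically.

(2) Apply $F(|\D|)\sum_{\mu\in\mathcal I}P_\mu$ to the function with Fourier transform $\chi(|\xi|)|\xi|^{1-n}$. Then pair the result with a Schwartz function whose Fourier transform is $1$ for $|\xi|\le8$.
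\end{proof}

In particular, \eqref{eq:Dmult} implies
\begin{equation}\label{eq:centre}
\Big\|\int\chi(\rho)\mathcal E(\tau,\sigma,\mu\rho)\,\d\rho\Big\|\lesssim\big(1+\mu_b(\tau-\sigma)\big)^{-\gamma},
\end{equation}
uniformly for $\chi$ in bounded sets of test functions.

\subsection{Recovering the coefficient from its echo}
Estimate \eqref{eq:born} is useful only if the coefficient is already known to vary little. The following lemma provides this information without any perturbative assumption. Its proof uses a trace formula of the kind found in \cite{DT} and \cite{GS}.

\begin{lem}\label{lem:inverse}
Let $a$ be a bounded speed which satisfies (E) and (D$_b$). Assume that
\begin{equation}\label{eq:L1}
\mu\int_0^\infty\Big\|\int\chi(\rho)\mathcal E(\tau,0,\mu\rho)\,\d\rho\Big\|\,\d\tau\lesssim1
\end{equation}
uniformly in $\mu$ and for $\chi$ in bounded sets of test functions. Then there is $\gamma_0\in(0,\gamma]$ such that
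\begin{equation}\label{eq:weak}
|P_\mu\theta(\tau)|\lesssim(1+\mu_b|\tau|)^{-\gamma_0}.
\end{equation}
\end{lem}

\begin{proof}
Put $Z=\e^{2\theta}$. Then \eqref{eq:sys} is a canonical system with Hamiltonian $H=\diag(Z,Z^{-1})$, and we use the following facts from \cite[Chapter~3]{Rem}. Let $\Phi(\tau,z)$ be the solution with $\Phi(0,z)=(1,0)^T$. For $\im z>0$ there is exactly one square integrable solution $\Psi$ of the form $\Psi(0,z)=(W(z),-1)^T$. The function $W$ is holomorphic with $\im W>0$. The quotient $v=\Psi_2/\Psi_1$ is the limit as $R\to\infty$ of the quotients $v_R=Y_2/Y_1$ of the solutions with $Y(R)=(1,\ii)^T$. Finally, let $\varrho$ be the measure in the Herglotz representation of $W$. Then $f\mapsto\int_0^\infty\Phi^THf\,\d\tau$ extends to a unitary map from $L^2(H\d\tau)$ onto $L^2(\varrho)$, with inverse $F\mapsto\int F\Phi\,\d\varrho$.

{\sl Step 1. Consequences of (E).} For any solution, $J=\im(\overline{Y_1}Y_2)$ satisfies
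\begin{equation}\label{eq:flux}
J'=-\im z\,\big(Z|Y_1|^2+Z^{-1}|Y_2|^2\big)\le-2\im z\,|J|,\qquad\im z\ge0 .
\end{equation}
Thus for $\tau\le R$ the function $v_R(\tau,\cdot)$ maps the closed upper half-plane into the open one. For real $z$ we have $J=1$, so $(1+|v_R|^2)/\im v_R=|Y|^2\lesssim1$ by (E). The maximum principle for $(v_R-\ii)/(v_R+\ii)$ extends this bound to $\im z>0$. Hence all values of $v$, and of $W=-1/v(0,\cdot)$, lie in a fixed compact subset of the upper half-plane.

Two conclusions follow. First, $\d\varrho=w\,\d\rho/\pi$ with $w=\im W(\rho+\ii0)\approx1$. Second, $|\Psi|^2\approx J$, so \eqref{eq:flux} gives
\begin{equation}\label{eq:Psi}
|\Psi(\tau,z)|\lesssim\e^{-\tau\im z}.
\end{equation}

Fix $c>0$. The Wronskian of $\Phi$ and $\Psi$ is $-1$, and therefore
\begin{equation}\label{eq:G}
G(c,z):=\Phi_1(c,z)\Psi_1(c,z)=-\big(v-\Phi_2/\Phi_1\big)^{-1}.
\end{equation}
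By \eqref{eq:flux} we have $\im(\Phi_2/\Phi_1)<0$, so $G$ is uniformly bounded and holomorphic for $\im z>0$. On the real axis $\im\Psi_1=w\Phi_1$. Hence
\begin{equation}\label{eq:ReG}
\re G(c,\rho)=\frac{\im\big(\Psi_1(c,\rho)^2\big)}{2w(\rho)}\qquad\text{for almost all }\rho\in\R .
\end{equation}

{\sl Step 2. The real part of $G$ is small on average.} Since $\mathcal E(\tau,\sigma,-\rho)=\mathcal D\mathcal E(\tau,\sigma,\rho)\mathcal D$, the bounds \eqref{eq:centre} and \eqref{eq:L1} also hold for $\chi$ supported in $-\mathcal I$. Let $\chi$ be real and supported in $\pm\mathcal I$. Put $\chi_1(\rho)=(1-\ii\rho)\chi(\rho)$ and
\[
f(\tau)=\frac1\pi\int\chi_1(\rho/\mu)\Phi(\tau,\rho)\,\d\rho .
\]
Then $\|f\|_1\lesssim1$ and $|f(\tau)|\lesssim\mu(1+\mu_b\tau)^{-\gamma}$, and the spectral transform of $f$ is $\chi_1(\rho/\mu)/w(\rho)$.

The function $\Phi(\tau,\cdot)$ has exponential type at most $C_1\tau$, where $C_1=\sup\|H\|$. Cut $f$ at $\tau=c/C_1$. This gives $\chi_1(\cdot/\mu)/w=F_1+F_2$, where $F_1\in L^2(\R)$ is entire of type at most $c$ and
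\[
\|F_2\|_2^2\lesssim\int_{c/C_1}^\infty|f|^2\,\d\tau\lesssim\mu(1+\mu_bc)^{-\gamma}.
\]
By \eqref{eq:Psi}, $B(z)=\Psi_1(c,z)^2/(1-\ii z/\mu)$ lies in $\e^{2\ii cz}H^2$, with $H^2$ the Hardy space of the upper half-plane, and $\|B\|_2\lesssim\mu^{1/2}$. By the Paley--Wiener theorem $F_1B$ lies in the Hardy space $H^1$, so $\int F_1B\,\d\rho=0$. Together with \eqref{eq:ReG} this yields
\begin{equation}\label{eq:Gsmall}
\Big|\int\chi(\rho/\mu)\re G(c,\rho)\,\d\rho\Big|\le\frac12\Big|\int F_2B\,\d\rho\Big|\lesssim\mu(1+\mu_bc)^{-\gamma/2}.
\end{equation}

{\sl Step 3. The imaginary axis.} For $z=\ii y$ we have $v=\ii n_+$ and $-\Phi_2/\Phi_1=\ii n_-$ with real functions $n_\pm$. They satisfy
\[
n_\pm'=\pm y\,(n_\pm^2/Z-Z),\qquad n_+\approx1,\qquad n_-(0)=0,\qquad0\le n_-\le\sup Z .
\]
So $G(c,\ii y)=\ii\Gamma(c,y)$, where $\Gamma=(n_++n_-)^{-1}\approx1$ and $|\partial_c\Gamma|\lesssim y$. With $Z_0=Z(c)$,
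\[
(n_\pm-Z_0)'=\pm y\,\frac{n_\pm+Z_0}{Z_0}(n_\pm-Z_0)+O(y|Z-Z_0|).
\]
Integrating from $\infty$ for $n_+$ and from $0$ for $n_-$ gives
\[
|n_\pm(c)-Z_0|\lesssim\e^{-yc}+y\int_0^\infty\e^{-y|\tau-c|}|Z(\tau)-Z_0|\,\d\tau .
\]
Hence $\Gamma(c,y)\to1/(2Z(c))$ as $y\to\infty$ at every Lebesgue point $c$ of $Z$.

Since $G$ is bounded, the conjugate Poisson formula gives
\[
\Gamma(c,y)-\Gamma(c,2y)=-\frac1\pi\int_\R\frac{3y^2\rho}{(\rho^2+y^2)(\rho^2+4y^2)}\re G(c,\rho)\,\d\rho .
\]
The piece $|\rho|\approx\mu$ of this kernel is $\mu^{-1}\min\{\mu/y,y/\mu\}^2\chi(\rho/\mu)$, with $\chi$ in a bounded set. Put $\gamma_0=\frac12\min\{\gamma/2,1/b\}$ and $y_b=\min\{y,y^b\}$. Then
\[
(1+\mu_bc)^{-\gamma/2}\le\max\{1,y/\mu\}(1+y_bc)^{-2\gamma_0}.
\]
Summing \eqref{eq:Gsmall} over $\mu$ gives $|\Gamma(c,y)-\Gamma(c,2y)|\lesssim(y_bc)^{-2\gamma_0}$. Summing once more over $y,2y,4y,\dots$, we obtain
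\begin{equation}\label{eq:approx}
\big|\theta(c)+\tfrac12\log2\Gamma(c,y)\big|\lesssim(y_bc)^{-2\gamma_0}\qquad\text{for almost all }c>0 .
\end{equation}

{\sl Step 4. Conclusion.} As $\theta$ is bounded and even, we may assume $X=\mu_bc\ge1$. The kernel of $P_\mu$ has mean zero and decays rapidly, and $\log\Gamma(\cdot,y)$ has Lipschitz constant $O(y)$. So \eqref{eq:approx} implies
\[
|P_\mu\theta(c)|\lesssim y/\mu+(y_bc)^{-2\gamma_0}+(\mu c)^{-1}.
\]
For $y=\mu X^{-1/(2b)}$ we have $y_bc\ge X^{1/2}$, and the right-hand side is $O(X^{-\gamma_0})$.
\end{proof}

\section{Dispersive inequalities}
\subsection{Estimates from above}
For a bounded speed we use, at frequency $\mu$, the {\em standard splitting}. Before rescaling it reads
\begin{equation}\label{eq:split}
\theta_0=\varphi\big(|\D_\tau|/(\eta\mu)\big)\theta,\qquad\theta_1=\theta-\theta_0 .
\end{equation}
Here $\eta\le1/4$ is a dyadic number, and we fix an integer $m>\max\{1,b\gamma\}$. The quantities $|\theta_0|$, $|\theta_1|$ and $\delta$ are bounded uniformly in $\mu$ and $\eta$. The next lemma is stated for a modified weight, which will be needed in Section~\ref{sec:below}.

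\begin{lem}\label{lem:env}
Let $0<\gamma_0\le\gamma$, $0\le\epsilon\le1$ and
\[
\varpi(x)=\max\{(1+x)^{-\gamma},\epsilon(1+x)^{-\gamma_0}\}.
\]
Assume that $\theta$ is bounded and that $|P_\mu\theta(\tau)|\le Q\varpi(\mu_b|\tau|)$ for all $\mu$ and $\tau$. Let $\mu_b\tau\ge1/4$ and $A=Q\varpi(\mu_b\tau)$. Then the standard splitting at frequency $\mu$ satisfies, at the point corresponding to $\tau$,
\begin{equation}\label{eq:env}
|\theta_1|\lesssim\eta^{-b\gamma}A,\qquad\delta^m\lesssim\eta^{m-b\gamma}A .
\end{equation}
If $b=1$ and $1<\gamma_1<\min\{2,\gamma\}$, then also $\mathfrak r\lesssim\eta^{-\gamma}A+A^{\gamma_1/\gamma}$. The constants do not depend on $Q$, $\epsilon$, $\eta$, $\mu$ and $\tau$.
\end{lem}

\begin{proof}
For $\mu'=2^j\mu$ the quantity $Q\varpi(\mu'_b\tau)$ is $O(2^{-j\gamma_0}A)$ if $j\ge0$, and $O(2^{-jb\gamma}A)$ if $j\le0$. Summing over $2^j>\eta$ gives the bound for $\theta_1$.

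The derivative $\partial_\tau^kP_{\mu'}\theta$ is $\mu'^k$ times the convolution of $P_{\mu'}\theta$ with a Schwartz kernel of scale $1/\mu'$. Since $\mu'_b\le\mu'$, such a convolution preserves the weight $\varpi(\mu'_b|\tau|)$. After rescaling we thus have
\[
|\theta_0^{(k)}|\lesssim\sum_{2^j\le\eta}2^{jk}\min\{1,2^{-jb\gamma}A\}.
\]
Now use $\min\{1,x\}\le x^s$ for $0<s\le1$. The choice $s=k/m$ gives the bound for $\delta$. For the last claim take $s=\gamma_1/(2\gamma)$ if $k=1$ and $s=\gamma_1/\gamma$ if $k\ge2$.
\end{proof}

\begin{thm}\label{thm:suff}
Let $a$ be a bounded speed satisfying (Z). Then (E) and \eqref{eq:L1} hold. If in addition (S$_b$) holds, then so does (D$_b$).
\end{thm}

\begin{proof}
Take $\eta=1/4$ and work at frequency $\mu$. Condition (Z) is invariant under rescaling. It gives $\|P_{2^j}\theta\|_1\lesssim2^{-j}$ and, as $\theta$ is bounded, $\|P_{2^j}\theta\|_2\lesssim2^{-j/2}$. By Bernstein's inequality,
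\[
\|\theta_1\|_1\lesssim\sum_{j\ge-1}2^{-j},\qquad\|\theta_0'\|_2\lesssim\sum_{j\le0}2^{j/2},\qquad\|\theta_0^{(k)}\|_1\lesssim\sum_{j\le0}2^{j(k-1)}\quad(k\ge2).
\]
So the splitting is admissible on every interval, uniformly in $\mu$. Now (E) and \eqref{eq:L1} follow from \eqref{eq:bdd}.

We prove \eqref{eq:Dmult}. Let $X=\mu_b(\tau-\sigma)$ in the original variables. For $X\le1$ the estimate follows from (E) and the Hausdorff--Young inequality. Let $X\ge1$. The rescaled length is $L\ge X$, and all late times $\zeta$ satisfy $\mu_b\zeta\ge X/4$. Lemma~\ref{lem:env} with $\epsilon=0$ gives $\mathfrak e\lesssim X^{-\gamma}$. By \eqref{eq:echo} and Lemma~\ref{lem:radial}, the rescaled operator has norm $O(X^{-\gamma})$. Undoing the scaling produces the factor $\mu^\nu$.
\end{proof}

We turn to increasing speeds with very fast oscillations.

\begin{thm}\label{thm:fast}
Assume (B1)--(B5), let $r>\nu$, and let $d$ be given by \eqref{eq:d}. Then solutions to \eqref{eq:CP} satisfy
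\begin{equation}\label{eq:fast}
\big\|(\lambda\nabla u,u_t)(t)\big\|_q\lesssim\sqrt{\lambda(t)}\,\big(\Lambda^{-\gamma}(t)+\Lambda^{-d}(t)\big)\big(\|\langle\D\rangle^{r+1}u_1\|_p+\|\langle\D\rangle^ru_2\|_p\big).
\end{equation}
If $m=\nu+\kappa$, the term $\Lambda^{-d}$ is to be multiplied by $\log(1+\Lambda)$.
\end{thm}

\begin{proof}
{\sl Step 1. The pseudo-differential zone.} Let $\rho$ be complex with $|\rho|\Lambda(t)\lesssim1$. We apply Gronwall's inequality to
\[
\hat u(t)=\hat u_1+t\hat u_2-\rho^2\int_0^t(t-s)a^2(s)\hat u(s)\,\d s,
\]
using $(t-s)\lambda(s)\le\Lambda(t)$. This gives
\begin{equation}\label{eq:pd0}
|\hat u|\lesssim|\hat u_1|+t|\hat u_2|,\qquad|\hat u_t-\hat u_2|\lesssim|\rho|^2\lambda\Lambda\,(|\hat u_1|+t|\hat u_2|).
\end{equation}
Since $\Lambda\lesssim(1+t)\lambda$, assumption (B1) now yields
\begin{equation}\label{eq:pd}
\sqrt\lambda\,|\rho\hat u|+|\hat u_t|/\sqrt\lambda\lesssim\Lambda^{-\kappa}(|\hat u_1|+|\hat u_2|).
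\end{equation}
By the Hausdorff--Young inequality, the frequencies $|\xi|\lesssim1/\Lambda(t)$ contribute $O(\Lambda^{-\nu})$ to the rate in \eqref{eq:fast}. This suffices because $\nu>\gamma$. For bounded $t$ the theorem follows from the elementary energy estimate and $r>\nu$. So we assume that $\Lambda(t)$ and $\mu\Lambda(t)$ are large.

{\sl Step 2. The splitting.} By (B2) and (B3) we have $1+\tau\approx\Lambda$ and $|1+\tau-\Lambda|\lesssim\Lambda^\alpha$. Define $\theta_\lambda$ by $\theta_\lambda(\Lambda(t)-1)=\frac12\log\lambda(t)$, and put $\theta_\omega=\theta-\theta_\lambda$. By (B1), $|\theta_\lambda^{(k)}|\lesssim(1+\tau)^{-k}$ for $1\le k\le m$. Hence
\begin{equation}\label{eq:thom}
\theta_\omega=\tfrac12\log\omega+O(|1+\tau-\Lambda|/\Lambda).
\end{equation}
Thus $\theta_\omega$ is bounded. On an interval $I_R$ where $1+\tau\approx R$, of length $\approx R$, it satisfies
\[
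\|\theta_\omega\|_{L^1(I_R)}\lesssim R^\alpha,\qquad|\theta_\omega^{(k)}|\lesssim R^{-k\beta}\quad(1\le k\le m).
\]
By (B5), $\|\theta_\omega^{(m)}\|_{L^1(I_R)}\lesssim R^{\alpha(1-m)}$. We use the interpolation inequality
\begin{equation}\label{eq:GN}
\|f^{(k)}\|_{L^1(I)}\lesssim h^{-k}\|f\|_{L^1(I)}+h^{m-k}\|f^{(m)}\|_{L^1(I)},\qquad h\lesssim|I|,
\end{equation}
with $h=R^\alpha$. It gives $\|\theta_\omega^{(k)}\|_{L^1(I_R)}\lesssim R^{\alpha(1-k)}$ for all $k\le m$.

Choose $\phi\in C_0^\infty(0,1)$ with integral $1$ and vanishing moments of orders $1,\dots,m-1$. Put
\[
\vartheta(\tau)=\int\theta_\omega(\tau+y/\mu)\phi(y)\,\d y,\qquad\theta_0=\theta_\lambda+\vartheta,\qquad\theta_1=\theta_\omega-\vartheta .
\]
We use this splitting for $\tau\ge\sigma_\mu$, where $\sigma_\mu=1/\mu$ if $\mu<1$ and $\sigma_\mu=0$ otherwise. Let $x=\mu R^\alpha$. Derivatives of $\vartheta$ may be placed on either factor, and Taylor's formula applies to $\theta_1$. On $I_R$ this gives, for $1\le k\le m$,
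\begin{align*}
\mu^{-k}|\vartheta^{(k)}|&\lesssim\min\{1,x,(\mu R^\beta)^{-k}\},&
\mu^{1-k}\|\vartheta^{(k)}\|_{L^1(I_R)}&\lesssim\min\{x,x^{1-k}\},\\
|\theta_1|&\lesssim\min\{1,(\mu R^\beta)^{-m}\},&
\mu\|\theta_1\|_{L^1(I_R)}&\lesssim\min\{x,x^{1-m}\}.
\end{align*}
As $\beta\ge\alpha$, the first line also gives $\mu^{-1}\int_{I_R}|\vartheta'|^2\lesssim\min\{x,x^{-1}\}$.

At frequency $\mu$, the interval $I_R$ therefore contributes $O(\min\{x,x^{-1}\}+(\mu R)^{-1})$ to $\mathcal R$. The sum over dyadic $R\gtrsim\max\{1,1/\mu\}$ is bounded, so the splitting is uniformly admissible on $[\sigma_\mu,\tau]$. The same bounds give $L\approx\mu\Lambda$ and
\[
\mathfrak e\lesssim\min\{\mu\Lambda^\alpha,(\mu\Lambda^\beta)^{-m}\}+(\mu\Lambda)^{-m}.
\]

{\sl Step 3. Summation.} We have $\e^{2\theta_0}\approx\lambda$. For $\mu<1$ we apply Cauchy's estimates to \eqref{eq:pd}. They show that on $\rho\approx\mu$ the map $(\hat u_1,\hat u_2)\mapsto V(\sigma_\mu)$ is $\mu^\kappa$ times a symbol which is uniformly smooth at scale $\mu$. For $\mu\ge1$ the regularity of the data gives a factor $\mu^{-r}$. By \eqref{eq:echo} and Lemma~\ref{lem:radial}, the rate is bounded by
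\[
\sum_{\mu\gtrsim1/\Lambda}\mu^\nu\min\{\mu^\kappa,\mu^{-r}\}\Big[(\mu\Lambda)^{-\gamma}+(\mu\Lambda)^{-m}+\min\{\mu\Lambda^\alpha,(\mu\Lambda^\beta)^{-m}\}\Big].
\]
The first two terms sum to $O(\Lambda^{-\gamma}+\Lambda^{-m})$, and $m\ge d$. In the third term the two alternatives agree at $\mu_*=\Lambda^{-(\alpha+m\beta)/(m+1)}$. Its sum is $O(\mu_*^{\nu+\kappa+1}\Lambda^\alpha)$ if $m>\nu+\kappa$, and $O(\Lambda^{-m\beta})$ if $m<\nu+\kappa$. In the case of equality it is $O(\Lambda^{-m\beta}\log\Lambda)$.
\end{proof}

\subsection{Bounds from below}\label{sec:below}
We now show that the echo cannot cancel. The strategy is to start from the weak decay \eqref{eq:weak} and to examine a point at which (S$_b$) fails most strongly. At such a point the single reflection dominates all other terms.

\begin{thm}\label{thm:main}
Let $a$ be a bounded speed.
\begin{enumerate}
\item If $\gamma>1$, then (E) and (D$_1$) hold if and only if (S$_1$) holds.
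\item Assume (Z) and (V), and let $b\ge1$. Then (E) holds, and (D$_b$) holds if and only if (S$_b$) holds.
\end{enumerate}
\end{thm}

\begin{proof}
For $\gamma>1$, condition (S$_1$) implies (Z) by integration. So the sufficiency statements, and (E) in part (2), follow from Theorem~\ref{thm:suff}.

Assume (E) and (D$_b$), with $b=1$ in part (1). Then \eqref{eq:L1} holds. In part (1) it follows by integrating \eqref{eq:centre}, and in part (2) from Theorem~\ref{thm:suff}. Lemma~\ref{lem:inverse} therefore gives \eqref{eq:weak}.

{\sl Step 1. An extremal point.} Let $\varpi$ be as in Lemma~\ref{lem:env}, with $\epsilon>0$ and with $\gamma_0$ from \eqref{eq:weak}. Then
\[
Q_\epsilon=\sup_{\mu,\tau}\frac{|P_\mu\theta(\tau)|}{\varpi(\mu_b|\tau|)}
\]
is finite and increases as $\epsilon$ decreases. If it stays bounded as $\epsilon\to0$, then (S$_b$) holds. Suppose that $Q_\epsilon\to\infty$. For each $\epsilon$ choose $\mu$ and $c\ge0$ with
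\[
A:=|P_\mu\theta(c)|\ge\tfrac12Q_\epsilon\varpi(X),\qquad X:=\mu_bc .
\]
Since $A$ is bounded, $\varpi(X)\to0$. Using \eqref{eq:weak} as well, we get
\begin{equation}\label{eq:limits}
X\to\infty,\qquad A\to0,\qquad X^{-\gamma}=o(A)\qquad(\epsilon\to0).
\end{equation}

{\sl Step 2. The echo from this point.} Consider the interval $[c-l,c+l]$, where $1/\mu_b\le l\le c/2$, with the standard splitting at frequency $\mu$. On this interval $Q_\epsilon\varpi(\mu_b\tau)\lesssim A$, so the bounds \eqref{eq:env} hold there with our $A$. Assume that $\mathcal R\le1$.

Take $y=0$ and $\chi(\rho)=\psi(2\rho)/(\ii\pi\rho)$ in \eqref{eq:K1}. In the rescaled variables the real part of the upper right entry of $\mathcal K_1$ is
\[
\frac1\pi\re\int_{\mu(c-l)}^{\mu(c+l)}\theta_1(\zeta)\int_0^\infty\psi(\rho)\e^{\ii\rho(\mu c-\zeta)}\,\d\rho\,\d\zeta
=P_1\theta_1(\mu c)+O\big((\mu l)^{-K}\big).
\]
Since $\eta\le1/4$, we have $P_1\theta_0=0$, and hence $|P_1\theta_1(\mu c)|=A$. On the other hand, \eqref{eq:centre} gives $\|\mathcal K\|\lesssim(\mu_bl)^{-\gamma}$. Now \eqref{eq:born} with $K\ge\gamma$ yields
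\begin{equation}\label{eq:absorb}
A\le C\Big[(\mu_bl)^{-\gamma}+\eta^{m-b\gamma}A+\big(\mathcal R+o(1)\big)\eta^{-b\gamma}A\Big].
\end{equation}
Here $C\ge1$ is independent of $\eta$, $l$ and $\epsilon$, and $o(1)\to0$ as $\epsilon\to0$ for fixed $\eta$. Fix $\eta$ with $C\eta^{m-b\gamma}\le1/4$. Then \eqref{eq:absorb} is contradictory for small $\epsilon$, provided that $l$ can be chosen with
\begin{equation}\label{eq:choice}
(\mu_bl)^{-\gamma}=o(A),\qquad\mathcal R\le\eta^{b\gamma}/(4C).
\end{equation}

{\sl Step 3. Choice of the interval.} In part (1) take $1<\gamma_2<\gamma_1<\min\{2,\gamma\}$ and
\[
\mu l=\min\{X/2,A^{-\gamma_2/\gamma}\}.
\]
The first requirement in \eqref{eq:choice} follows from \eqref{eq:limits} and $\gamma_2>1$. By Lemma~\ref{lem:env}, $\mathcal R\lesssim\mu l\,A^{\gamma_1/\gamma}\le A^{(\gamma_1-\gamma_2)/\gamma}\to0$.

In part (2) take $l=\eta_1c$ with a small fixed $\eta_1$. The first requirement again follows from \eqref{eq:limits}. Let $\tilde\theta$ agree with $\theta$ on $[c-2l,c+2l]$ and be constant on each side, equal to the adjacent endpoint value. By (V), its total variation $v$ is as small as we wish if $\eta_1$ is small.

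The functions $\theta_1$ and $\theta_0^{(k)}$, $k\ge1$, formed from $\tilde\theta$ are convolutions of the measure $\d\tilde\theta$ with integrable kernels. Their rescaled $L^1$ norms are therefore $O(v)$. The bounded function $\theta-\tilde\theta$ vanishes within distance $l$ of $[c-l,c+l]$. On that interval it changes the rescaled functions by $O((\mu l)^{-2})$. So $\mathcal R\lesssim v+(\mu l)^{-1}$, with a constant depending on $\eta$. As $\mu l\ge\eta_1X\to\infty$, this gives \eqref{eq:choice} and completes the proof.
\end{proof}

Let $\mathcal C^\gamma$ denote the H\"older--Zygmund space.

\begin{cor}\label{cor:main}
Let $n\ge4$ and let $a$ be a bounded speed. Then (D$_1$) holds for all $1\le p\le2$ if and only if, after a change on a null set,
\[
\sup_{R>0}\|a(R\,\cdot)\|_{\mathcal C^{(n-1)/2}[1,2]}<\infty .
\]
In particular, the bound $|a'(t)|\lesssim1/t$ is necessary.
\end{cor}

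\begin{proof}
The case $p=2$ is equivalent to (E), because $\det\mathcal E=1$. By interpolation the whole family is equivalent to (E) together with the case $p=1$. By Theorem~\ref{thm:main} it is thus equivalent to (S$_1$) with $\gamma=(n-1)/2$.

It remains to rewrite (S$_1$). We use the standard descriptions of $\mathcal C^\gamma$, $\gamma>0$, by Littlewood--Paley pieces and by differences \cite{Tri}. Since $\theta$ is bounded and the kernel of $P_\mu$ decays rapidly, (S$_1$) holds if and only if the functions $\theta(R\,\cdot)$ are bounded in $\mathcal C^\gamma[1,2]$. Assume this condition, or the corresponding one for $a$. Then the rescaled changes of variable between $t$ and $\tau$ and their inverses are bounded in $\mathcal C^{\gamma+1-\epsilon}$ for every $\epsilon>0$. Composition with such maps preserves $\mathcal C^\gamma$, as do $\exp$ and $\log$ on the ranges in question. So the two conditions are equivalent, and both are equivalent to \eqref{eq:HZ}.
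\end{proof}

\section{Examples and counter-examples}
\subsection{Classes of examples}
\begin{expl}\label{ex:ZV}
(The scope of (Z) and (V)) Both conditions clearly hold for continuous bounded speeds of bounded variation. They also hold for bounded speeds with $|a'|\lesssim1/t$ and $|a''|\lesssim1/t^2$, the type considered in \cite{RS}.

They hold as well under (B2)--(B5) with $\lambda=1$, which is the class of \cite{Hir}. Indeed, Step~2 in the proof of Theorem~\ref{thm:fast} gives $\|\theta_1\|_1\lesssim1/\mu$ and $\|\theta_0''\|_1\lesssim\mu$ on $[\sigma_\mu,\infty)$. This implies (Z) in its second form. Next apply \eqref{eq:GN} on $[R,(1+\epsilon)R]$ with $k=1$ and $h=\epsilon^{-1/m}R^\alpha$. It bounds the variation by $O(\epsilon^{1/m})$ for $R\ge R(\epsilon)$. As $a$ is Lipschitz, (V) follows.
\end{expl}

\begin{expl}\label{ex:osc}
(A model oscillation) Let
\[
\theta(\tau)=(1+\tau)^{-\alpha_1}\sin\big((1+\tau)^{\alpha_2}\big),\qquad0<\alpha_2\le1,\quad\alpha_1>\alpha_2 .
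\]
This speed has bounded variation. Near time $\tau$ it oscillates with frequency $\approx\tau^{\alpha_2-1}$ and amplitude $\tau^{-\alpha_1}$. By Theorem~\ref{thm:main}, (D$_b$) holds if and only if
\[
\alpha_1\ge\gamma\big(1-b(1-\alpha_2)\big).
\]
For $\alpha_1=\alpha_2=1$, condition (S$_1$) holds with $\gamma=1$. But \eqref{eq:sys} then has unbounded solutions at $\rho=1/2$, by the classical Wigner--von Neumann resonance \cite{Eas}. So the restriction $\gamma>1$ in Theorem~\ref{thm:main}\,(1) cannot be relaxed to $\gamma\ge1$.
\end{expl}

\begin{expl}
(Polynomial and exponential growth) Assumption (B1) holds for $\lambda=(1+t)^\ell$, $\ell\ge0$, with $\kappa=\ell/(2\ell+2)$. It holds for $\lambda=\e^t$ with any $\kappa<1/2$.

Take $\lambda=1$, $p=1$ and the smallest $\beta$ allowed by (B5). Then
\[
d=\min\Big\{(m-1)\alpha+1,\ \frac{(n+1)(m\alpha+1)}{m+1}-\alpha\Big\},
\]
which tends to $n\alpha$ as $m\to\infty$. For $n=3$, Theorems~\ref{thm:fast} and~\ref{thm:sharp} show that the free rate $t^{-1}$ holds throughout the class if and only if
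\[
\alpha\ge\frac{m-3}{3m-1}.
\]
Thus strong stabilisation admits oscillations which are harmless for the energy but slow down the decay.
\end{expl}

\subsection{Counter-examples}
Widely separated bumps produce echoes of the size allowed by Theorem~\ref{thm:fast}.

\begin{thm}\label{thm:sharp}
Let $\lambda=(1+t)^\ell$ with $\ell\ge0$, and let $\kappa=\ell/(2\ell+2)$. Let $0<\alpha<1$, $\beta$ and $m$ satisfy (B5). Then there is $\omega\in C^\infty$ satisfying (B2)--(B4) with the following property. For every $r$ and every $d'>d$, estimate \eqref{eq:fast} fails if $\Lambda^{-\gamma}+\Lambda^{-d}$ is replaced by $\Lambda^{-d'}$.
\end{thm}

\begin{proof}
{\sl Step 1. The coefficient.} For large $c$ put $h=1$ if $d=m\beta$, and $h=c^{(\alpha+m\beta)/(m+1)}$ otherwise. Put $A=(h/c^\beta)^m$. Then $A$ and $h/c$ are negative powers of $c$, and
\[
h\le c^\beta,\qquad Ah\le c^\alpha,\qquad Ah^{-\nu-\kappa}=c^{-d}.
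\]
Let $g\in C_0^\infty(-1,1)$ be real and odd, with $g\not\equiv0$ and $|g|\le1/2$. For a rapidly increasing sequence $c_j$, with corresponding $h_j$ and $A_j$, set
\[
\omega(t)=1+\sum_jA_j\,g\Big(\frac{\Lambda(t)-1-c_j}{h_j}\Big).
\]
Then (B2)--(B4) hold. Since $\int g=0$, the difference $1+\tau-\Lambda$ vanishes between the bumps, and it is $O(A_jh_j)$ on the $j$-th bump.

We choose the $c_j$ inductively. Fix $c_1,\dots,c_{j-1}$ and let $c=c_j\to\infty$; the constants below may depend on the earlier bumps. Later bumps lie beyond $\tau=2c$ and play no role. We work at frequency $1/h$, put $T=c/h$, and use the splitting $\theta_0=\theta_\lambda$, $\theta_1=\theta_\omega$. Fix $K\ge n+1$ so large that $T^{-K}=o(A)$. As $\theta_\lambda$ is smooth, we may apply Lemma~\ref{lem:diag} and Proposition~\ref{prop:echo} with $K+2$ in place of $m$. We have $\delta(\zeta)\lesssim1/\zeta$. By \eqref{eq:thom}, after the earlier bumps $\theta_1$ is supported in $|\zeta-T|\le1$, and there
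\[
\theta_1(\zeta)=\tfrac12Ag(\zeta-T)+o(A).
\]

{\sl Step 2. The incoming wave.} Take $\hat u_1=0$ and $\hat u_2=1$. There is a fixed rescaled time $\sigma_0>0$, lying after the earlier bumps, at which $h^\kappa V$ is bounded in $C^K(\mathcal I)$ and bounded away from zero. This is clear if $h=1$. If $h\to\infty$, take $\sigma_0$ small. The upper bound then follows from \eqref{eq:pd} and Cauchy's estimates. For the lower bound note that $t\lambda\lesssim\Lambda$ and $\lambda\approx\Lambda^{2\kappa}$. So \eqref{eq:pd0} gives $|\hat u_t|\ge1/2$, and $|\hat u_t|/\sqrt\lambda\gtrsim h^{-\kappa}$.

Let $\sigma=T/10$. On $[\sigma_0,\sigma]$ the vector $U=h^\kappa\e^{-\ii\rho\zeta\mathcal D}N^{-1}V$ solves
\[
U'=\e^{-\ii\rho\zeta\mathcal D}R\,\e^{\ii\rho\zeta\mathcal D}U .
\]
By Lemma~\ref{lem:diag} the coefficient is $O(\zeta^{-2})$ in $C^K(\mathcal I)$. Hence $U_*=U(\sigma)$ is bounded in $C^K(\mathcal I)$, and $|U_*|\gtrsim1$.

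{\sl Step 3. The echo.} We have $h^\kappa V(\sigma)=N(\sigma)\e^{\ii\rho\sigma\mathcal D}U_*$. Each component is a sum of terms $\e^{\pm\ii\rho\sigma}$ times a function bounded in $C^K$. We absorb these functions into the test function and apply \eqref{eq:born} on $[\sigma,2T]$ with $y=\mp\sigma$. On this interval $\varepsilon=o(1)$, $\mathfrak e\lesssim A$ and $N(\sigma)=\mathrm I+o(1)$. Put $\tilde g(\rho)=\int g(x)\sin(2\rho x)\,\d x$. For $\chi$ bounded in $C^K$ we obtain
\begin{align*}
h^\kappa\int\chi\,V(2T,\rho)\,\d\rho
&=\int\chi\int2\ii\rho\,\theta_1(\zeta)\e^{2\ii\rho(T-\zeta)\mathcal D}\mathcal JU_*\,\d\zeta\,\d\rho+o(A)\\
&=A\int\chi\,\rho\,\tilde g\,\mathcal D\mathcal JU_*\,\d\rho+o(A).
\end{align*}
The matrix $\mathcal D\mathcal J$ exchanges the two components, and $\tilde g$ is a non-zero entire function. Let $\chi_0\ge0$ be a fixed non-zero test function. Choose $\chi=\chi_0\,\tilde g\,\overline{(U_*)_i}$ with $i=1$ or $i=2$. For one of the two choices the right-hand side has size $\gtrsim A$.

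Now apply Lemma~\ref{lem:radial}\,(2) and undo the scaling. At $\tau=2c$, the map $u_2\mapsto\lambda^{-1/2}(\lambda\nabla u,u_t)$, restricted to frequencies $\approx1/h$, has $L^p$--$L^q$ norm
\[
\gtrsim Ah^{-\nu-\kappa}=c^{-d}.
\]
Choose $c_j$ so large that this norm is at least $c_j^{-d}/\log c_j$. The frequencies involved are bounded, so $\|\langle\D\rangle^ru_2\|_p\lesssim\|u_2\|_p$ for every $r$. Since $\Lambda\approx c_j$ at the times in question, the theorem follows.
\end{proof}

\end{document}
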